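\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title[The quantitative Mazur--Ulam theorem]{A short proof of G\'orak's
quantitative Mazur--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G\'orak's estimate of
$\|T(\frac{a+b}{2})-\frac{Ta+Tb}{2}\|$ for a $\mu$-isometry $T$ between
normed spaces. We shrink the map by a factor of two before applying the
usual reflection, and the estimate then follows by a direct induction.
The original assumption $\mu(t)/2\le\mu(t/2)$ is not needed. We also
deduce the theorem of Lindenstrauss and Szankowski from the estimate,
which answers a question of G\'orak.
\end{abstract}

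\maketitle

\section{Introduction}

Our purpose is to simplify the proof of the main theorem of G\'orak
\cite{Gor} (Theorem \ref{main} below), which measures how well a
perturbed isometry preserves midpoints. All spaces are real,
$\R_+=[0,\infty)$, and $\mu^{\circ k}$ is the $k$-th iterate of a
function $\mu$. The theorem concerns the following class of maps,
defined in \cite{Gor}.

\begin{definition}
Let $\mu:\R_+\to\R_+$ be non-decreasing. A bijection $T:E\to F$ between
normed spaces is a $\mu$-isometry if
$$\|Tx-Ty\|\le\mu(\|x-y\|)\quad\text{and}\quad
\|x-y\|\le\mu(\|Tx-Ty\|)$$
for all $x,y\in E$.
\end{definition}

Several classical results correspond to particular functions $\mu$. For
$\mu(t)=t$ we get the surjective isometries, which preserve midpoints by
the theorem of Mazur and Ulam \cite{MU}. The simplest known proofs of
that theorem are those of V\"ais\"al\"a \cite{Vai} and Nica \cite{Nica};
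see \cite{BT} for a recent account. The choice $\mu(t)=t+L$ leads to the
problem of Hyers and Ulam \cite{HU}, solved by Gevirtz \cite{Gev}. For
unbounded perturbations there is the following result of Lindenstrauss
and Szankowski \cite{LS}, which we state for bijections, as in
\cite{Gor}.

\begin{theorem}\label{LS}
Let $T:E\to F$ be a $\mu$-isometry between Banach spaces with $T0=0$.
Suppose that $\mu(t)=t+\e(t)$, where $\e:\R_+\to\R_+$ is non-decreasing
and $\int_1^\infty\e(t)t^{-2}\,dt<\infty$. Then there is a linear
isometry $I$ of $E$ onto $F$ such that $\|Tx-Ix\|=o(\|x\|)$ as
$\|x\|\to\infty$.
\end{theorem}

For $\mu(t)=Mt$ we get bi-Lipschitz maps, whose behaviour on midpoints
was estimated by Vestfrid \cite{Ves}.

G\'orak found a single midpoint estimate that applies to general $\mu$.
He used it to recover the estimate of Gevirtz, to improve that of
Vestfrid, and to prove a nonlinear Banach--Stone theorem. He also
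derived Theorem \ref{LS} for $\e(t)=t^\alpha$, $0\le\alpha<1$, and asked
whether the general case follows. We prove his estimate in Section 2 and
answer his question in Section 3.

\section{Approximate preservation of midpoints}

The proof in \cite{Gor} adapts that of V\"ais\"al\"a, and it is the only
earlier proof of the estimate that we know. It introduces the supremum
$\lambda(\mu)$ of $\|T(\frac{a+b}{2})-\frac{Ta+Tb}{2}\|$ over all
$\mu$-isometries of $E$ onto normed spaces, and uses two reflections to
show that $\lambda(\mu)\le\frac12\mu(\lambda(\mu^{\circ2}))$. This
recursion then has to be solved. Its factors $\frac12$ are moved through
the nested iterates of $\mu$, which requires the inequality
$\mu(t)/2\le\mu(t/2)$, first for $\mu$ and then for its iterates.

We keep the reflection trick, and claim no credit for it. It comes from
Vogt \cite{Vogt} and V\"ais\"al\"a \cite{Vai}, the version with a single
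reflection is Nica's \cite{Nica}, and the passage from $\mu$ to
$\mu^{\circ2}$ is G\'orak's. Nica's version alone would lead to the same
recursion. What we add is to apply it to $\frac12T(2x)$ instead of $T$.
The factor $\frac12$ then halves the segment and never has to be moved
past $\mu$. As a result there is no supremum, no recursion to solve, and
no condition on $\mu$ besides monotonicity.

The following is \cite[Theorem 2.1]{Gor} with the assumption
$\mu(t)/2\le\mu(t/2)$ omitted.

\begin{theorem}\label{main}
Let $T:E\to F$ be a $\mu$-isometry between normed spaces. For all
$a,b\in E$ and every integer $n\ge0$,
$$\Big\|T\Big(\frac{a+b}{2}\Big)-\frac{Ta+Tb}{2}\Big\|\le
\mu^{\circ(2^{n+1}-1)}\Big(\frac{\|a-b\|}{2^{n+1}}\Big).$$
\end{theorem}

\begin{proof}
For $x,y\in E$ with midpoint $z$, the triangle inequality gives
\begin{equation}\label{pm}
\Big\|\frac{Tx-Tz}{2}\pm\frac{Ty-Tz}{2}\Big\|\le
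\mu\Big(\frac{\|x-y\|}{2}\Big).
\end{equation}
With the plus sign, this is the case $n=0$. With the minus sign, applied
to $T$ and to $T^{-1}$, it says that $Hx=\frac12T(2x)$ is a
$\mu$-isometry.

Let $n\ge1$ and assume the theorem for $n-1$, for all $\mu$ and $T$.
Translating in $E$ and in $F$, we may suppose that $a+b=0$ and
$Ta+Tb=0$. Then $Sx=H^{-1}(-Hx)$ is a $\mu^{\circ2}$-isometry of $E$
which interchanges $a/2$ and $b/2$, so the induction hypothesis for $S$
at these two points bounds $\|S0\|$. Since $T0=H0-HS0$, we get
\[
\|T0\|\le\mu(\|S0\|)
\le\mu\Big(\mu^{\circ2(2^n-1)}\Big(\frac{\|a-b\|/2}{2^{n}}\Big)\Big),
\]
which is the required inequality.
\end{proof}

The minus case of \eqref{pm} is the familiar observation behind the
subadditivity of the modulus of continuity on a convex set. It is the
reason why the assumption on $\mu$ can be dropped.

\section{Applications}

The applications in \cite{Gor} use only the statement of Theorem
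\ref{main}, so we do not repeat them. To add Theorem \ref{LS} to the
list, we need to choose $n$ suitably at each scale.

\begin{lemma}\label{sum}
Let $T$ be as in Theorem \ref{LS}, and put
$$\Delta(d)=\sup\Big\{\Big\|T\Big(\frac{a+b}{2}\Big)-
\frac{Ta+Tb}{2}\Big\|:\ \|a-b\|\le d\Big\}.$$
Then $\sum_{m\ge0}2^{-m}\Delta(2^m)<\infty$.
\end{lemma}

\begin{proof}
Every term is finite, since $\Delta(d)\le\mu(d/2)$. Replacing $\e$ by
$\e+1$, we may assume that $\e\ge1$. The numbers
$\eta_j=2^{-j}\e(2^j)$, $j\ge0$, are summable, because
$\eta_j\le2\int_{2^j}^{2^{j+1}}\e(t)t^{-2}\,dt$. Choose $m_0$ such that
$4\eta_m\le1$ for all $m\ge m_0$. For each such $m$ there is a least
$j=j(m)\in\{0,\dots,m\}$ with
$$4\eta_j\le2^{j-m}.$$
For $k=2^{m-j+1}$ this inequality reads $k\e(2^j)\le2^{j-1}$. Hence, by
induction on $i$,
$$\mu^{\circ i}(2^{j-1})\le2^{j-1}+i\e(2^j)\le2^j\qquad(0\le i\le k).$$
Theorem \ref{main} with $n=m-j$ now gives
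$\Delta(2^m)\le\mu^{\circ(k-1)}(2^{j-1})\le2^j$. As $\eta_0\ge1$, we
have $j\ge1$, and the minimality of $j$ yields
$$2^{-m}\Delta(2^m)\le2^{j-m}<8\eta_{j-1}.$$
For a fixed $j$, the numbers $2^{j-m}$ with $j(m)=j$ are thus distinct
powers of two smaller than $8\eta_{j-1}$, so their sum is at most
$16\eta_{j-1}$. Therefore
$\sum_{m\ge m_0}2^{-m}\Delta(2^m)\le16\sum_{j\ge0}\eta_j<\infty$.
\end{proof}

What remains is the standard limit construction of Hyers and Ulam
\cite{HU}.

\begin{proof}[Proof of Theorem \ref{LS}]
Put $T_nx=2^{-n}T(2^nx)$. If $\|x\|\le2^p$ for an integer $p\ge0$, then
the definition of $\Delta$, applied to the points $0$ and $2^{n+1}x$,
gives
$$\|T_nx-T_{n+1}x\|\le2^{-n}\Delta(2^{n+p+1}).$$
By Lemma \ref{sum}, the limit $Ix=\lim_nT_nx$ exists and
$\|Tx-Ix\|\le2^{p+1}\sum_{m>p}2^{-m}\Delta(2^m)$. Thus
\begin{equation}\label{close}
\sup_{\|x\|\le R}\|Tx-Ix\|=o(R)\quad\text{as }R\to\infty.
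\end{equation}
The functions $\e$ and $\Delta$ are non-decreasing and are $o(t)$ along
the powers of two, so they are $o(t)$ as $t\to\infty$. Consequently $I$
is $1$-Lipschitz and preserves midpoints. Since $I0=0$, it is linear.

In the same way $T^{-1}$ gives a linear $1$-Lipschitz map $J:F\to E$
satisfying the analogue of \eqref{close}. As $\|x\|\to\infty$ we have
$\|Tx\|\le\mu(\|x\|)=O(\|x\|)$, and so
$$\|JIx-x\|\le\|Ix-Tx\|+\|JTx-T^{-1}Tx\|=o(\|x\|).$$
By linearity $JI$ is the identity, and by symmetry so is $IJ$. Hence $I$
is an isometry of $E$ onto $F$.
\end{proof}

\section{Final remarks}

Theorem \ref{main} has the same right-hand side as the theorem in
\cite{Gor}, so it does not settle the question raised there about the
best constant in the bi-Lipschitz case. Let $\mu(t)=(1+\e)t$ with a
constant $0<\e<\ln2$, and choose $k=2^{n+1}$ with
$\ln2\le\e k<2\ln2$. Then
$$\mu^{\circ(k-1)}\Big(\frac{\|a-b\|}{k}\Big)\le
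\frac{e^{\e k}}{\e k}\,\e\|a-b\|\le\frac{2}{\ln2}\,\e\|a-b\|.$$
If Theorem \ref{main} held with $2^{n+1}$ replaced by an arbitrary
positive even integer, the constant $2/\ln2$ would improve to $e+o(1)$
as $\e\to0$. Halving reaches only the powers of two, and we do not know
whether this extension is true.

\end{document}
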